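# A RENEWAL ARGUMENT FOR THE SURVIVAL PROBABILITY OF CRITICAL BRANCHING PROCESSES IN RANDOM ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

> Afanasyev, Geiger, Kersting and Vatutin showed that, under Spitzer's condition and a logarithmic moment condition, the survival probability of a branching process in an i.i.d. random environment is asymptotically proportional to the probability that its associated random walk stays nonnegative. We give a short proof of this theorem. Reversing the environment between ascending ladder epochs yields an exact formula for the generating function of the survival probabilities, and Karamata's Tauberian theorem then gives the asymptotics. The proof needs no change of measure, and one of the original moment assumptions is not used.

## 1. Introduction and main results

This paper concerns the rate at which a critical branching process in a random environment dies out. Let $Q$ be a random probability measure on $\mathbb N_0=\{0,1,\dots\}$, and let the *environment* $\Pi=(Q_1,Q_2,\dots)$ consist of independent copies of $Q$. Given $\Pi$, the individuals of generation $n-1$ reproduce independently with offspring law $Q_n$. The size of generation $n$ is denoted by $Z_n$. We write $\mathbf P_z$ and $\mathbf E_z$ if $Z_0=z$, and omit the index if $z=1$.

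Put $m(Q):=\sum_y yQ(\{y\})$ and suppose that $X:=\log m(Q)$ is a.s. finite. The *associated random walk* has $S_0=0$ and increments $X_n:=\log m(Q_n)$, so that $\mathbf E[Z_n\mid\Pi]=e^{S_n}$. Its running extrema are

$$L_n:=\min(S_0,\dots,S_n),\qquad M_n:=\max(S_0,\dots,S_n).$$

The fluctuations of the offspring numbers are measured by

$$\zeta(a):=\sum_{y\ge a}y^2Q(\{y\})\big/m(Q)^2,\qquad a\in\mathbb N_0,$$

and $\zeta_k(a)$ denotes the same quantity for $Q_k$.

We follow Afanasyev, Geiger, Kersting and Vatutin (2005), cited below as AGKV, in considering two pairs of assumptions. The first pair consists of Spitzer's condition and a moment condition.

**Assumption A1.** As $n\to\infty$, $\;n^{-1}\sum_{k=1}^n\mathbf P\{S_k>0\}\to\rho$ for some $\rho\in(0,1)$.

**Assumption A2′.** There are $\epsilon>0$ and $a\in\mathbb N_0$ with $\mathbf E(\log^+\zeta(a))^{1/\rho+\epsilon}<\infty$.

This is the first half of Assumption A2 in AGKV. The second half is $\mathbf E[v(X)(\log^+\zeta(a))^{1+\epsilon}]<\infty$, where $v$ is the renewal function of the descending ladder heights. We shall not need it.

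**Assumption B1.** For suitable $c_n>0$, the variables $c_nS_n$ converge in distribution to a stable law of index $\alpha\in(0,2]$ which gives mass $\rho\in(0,1)$ to $(0,\infty)$.

**Assumption B2.** There are $\epsilon>0$ and $a\in\mathbb N_0$ with $\mathbf E(\log^+\zeta(a))^{\alpha+\epsilon}<\infty$.

Stable laws have no atoms, so B1 implies A1 with the same $\rho$. The following statements contain Theorem 1.1 and Corollary 1.2 of AGKV.

**Theorem 1.1.** *Let A1 and A2′ hold, or let B1 and B2 hold. Then, for some $\theta\in(0,\infty)$,*

$$\mathbf P\{Z_n>0\}\sim\theta\,\mathbf P\{\min(S_1,\dots,S_n)\ge0\}\qquad\text{as }n\to\infty .$$

**Corollary 1.2.** *Under the same assumptions, $\mathbf P\{Z_n>0\}\sim\theta\,n^{-(1-\rho)}l(n)$ with a slowly varying sequence $l$.*

The constant $\theta$ is given in (4.2), and $l(n)=\ell(n)/\Gamma(\rho)$ with $\ell$ as in Lemma 2.1.

For walks with zero mean and finite variance, Kozlov (1976) found the order $n^{-1/2}$ of the survival probability, and its exact asymptotics in the linear fractional case. Geiger and Kersting (2000) treated general offspring laws. Dyakonova, Geiger and Vatutin (2004) went beyond finite variance walks by splitting the process at the minimum of $S$, as we do in Section 4.

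The proof in AGKV combines this splitting with a Doob transform $\mathbf P^+$ built from $v$. It needs uniform estimates of $\mathbf P\{L_n\ge-x\}$, an estimate ruling out late minima, and a limit theorem connecting $\mathbf P\{\,\cdot\mid L_n\ge0\}$ with $\mathbf P^+$. To show $\theta>0$, it establishes a path decomposition under $\mathbf P^+$ and bounds the tails of $\zeta_k(a)$ under that measure. See also Chapter 5 of Kersting and Vatutin (2017). Dong, Smadi and Vatutin (2020) follow the same scheme in boundary cases with $\rho\in\{0,1\}$.

Two observations allow us to omit all these steps. First, $\mathbf P\{Z_n>0\}$ is monotone in $n$, so it suffices to study its generating function. This function factorizes exactly, and the passage to the limit is a single application of dominated convergence. Second, the environment that replaces $\mathbf P^+$ is a blockwise rearrangement of $\Pi$, and the variance bound we need is unaffected by the rearrangement. Positivity of $\theta$ therefore reduces to the convergence of a series involving only the i.i.d. variables $\zeta_k(a)$ and the maximum of the *unconditioned* walk.

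The rearrangement is Tanaka's (1989) construction of a walk conditioned to stay positive, which AGKV extended to the environment. Here it serves as a definition, and no theorem about it is used. The Borel–Cantelli comparison in Lemma 2.3 is modelled on Lemma 2.7 of AGKV, and the second moment bound in Lemma 3.2 is a variant of an estimate of Agresti (1975). Combining killing at an independent time, the Wiener–Hopf factorization and a Tauberian theorem is a classical method. Patie and Savov (2018) apply it to exponential functionals of Lévy processes under Spitzer's condition. The conditional limit theorems of AGKV are not treated here.

## 2. Preliminaries on the random walk

Let $\iota_0:=0$ and $\iota_i:=\min\{n>\iota_{i-1}:S_n\ge S_{\iota_{i-1}}\}$ be the weak ascending ladder epochs. They form the set $\mathcal I=\{n\ge0:S_n=M_n\}$. Write $\iota:=\iota_1$ and

$$\varphi(s,\lambda):=\mathbf E[s^{\iota}e^{-\lambda S_\iota};\iota<\infty],\qquad 0\le s<1,\ \lambda\ge0 .$$

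We rely on two textbook results. The first is the *Spitzer–Baxter identity* [Feller (1971), Sections XII.7 and XVIII.3], valid for every random walk:

$$1-\varphi(s,\lambda)=\exp\Big(-\sum_{k\ge1}\frac{s^k}{k}\,\mathbf E[e^{-\lambda S_k};S_k\ge0]\Big).\tag{2.1}$$

The second is *Karamata's Tauberian theorem* [Feller (1971), Section XIII.5, Theorem 5]. If $b_n\ge0$ is monotone, $\rho>0$ and $\ell$ is slowly varying, then

$$\sum_{n\ge0}b_ns^n\sim(1-s)^{-\rho}\,\ell\Big(\frac1{1-s}\Big)\ \text{ as }s\uparrow1\quad\Longrightarrow\quad b_n\sim\frac{n^{\rho-1}\ell(n)}{\Gamma(\rho)}.\tag{2.2}$$

We also use two standard facts. If $X$ is not constant, then $\mathbf P\{S_k=0\}\to0$ [Petrov (1975), Chapter III]. Under B1, $c_n=n^{-1/\alpha+o(1)}$ [Feller (1971), Section XVII.5].

Replacing $(Q_1,\dots,Q_n)$ by $(Q_n,\dots,Q_1)$ preserves the distribution and turns the event $\{L_n\ge0\}$ into $\{n\in\mathcal I\}$. This is the *duality* principle. It shows that

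$$p_n:=\mathbf P\{L_n\ge0\}=\mathbf P\{n\in\mathcal I\},\qquad F(s):=\sum_{n\ge0}p_ns^n=\sum_{i\ge0}\varphi(s,0)^i=\frac1{1-\varphi(s,0)}.\tag{2.3}$$

The first lemma is classical [see Rogozin (1971)]. We include its short proof.

**Lemma 2.1.** *Under A1, $F(s)=(1-s)^{-\rho}\ell(1/(1-s))$ with $\ell$ slowly varying. Moreover, all $\iota_i$ are a.s. finite.*

*Proof.* Put $s=1-1/y$. By (2.1) and (2.3), the formula holds with

$$\log\ell(y)=\sum_{k\ge1}\frac{s^k}{k}\big(\mathbf P\{S_k\ge0\}-\rho\big),\qquad\text{so that}\qquad\frac{y\ell'(y)}{\ell(y)}=(1-s)\sum_{k\ge1}s^{k-1}\big(\mathbf P\{S_k\ge0\}-\rho\big).$$

Assumption A1 excludes constant $X$, so $\mathbf P\{S_k\ge0\}\to\rho$ in the Cesàro sense, and hence in the Abel sense. Thus $y\ell'(y)/\ell(y)\to0$, which implies slow variation. Since $F(s)\to\infty$ as $s\uparrow1$, (2.3) gives $\mathbf P\{\iota<\infty\}=1$. $\square$

To treat both pairs of assumptions together, set $\beta:=1/\rho$ when working with A1 and A2′, and $\beta:=\alpha$ when working with B1 and B2. The next lemma is a crude lower envelope of the kind first studied by Hirsch (1965).

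**Lemma 2.2.** *Let A1, respectively B1, hold and let $0<b<1/\beta$. Then a.s. $M_n>(n/2)^b$ for all large $n$.*

*Proof.* For $n\ge2$ put $s=1-1/n$ and $\lambda=n^{-b}$. Let $N$ be independent of $S$ with $\mathbf P\{N\ge k\}=s^k$. On $\{\iota_i\le N<\iota_{i+1}\}$ we have $M_N=S_{\iota_i}$, so

$$R_n:=\mathbf Ee^{-\lambda M_N}=\sum_{i\ge0}\mathbf E\big[e^{-\lambda S_{\iota_i}}(s^{\iota_i}-s^{\iota_{i+1}})\big]=\frac{1-\varphi(s,0)}{1-\varphi(s,\lambda)} .$$

Since $\mathbf P\{N\le n\}\ge1/2$,

$$\mathbf P\{M_n\le n^b\}\le2\,\mathbf P\{M_N\le n^b\}\le2eR_n .$$

It suffices to show that $R_n=O(n^{-\delta})$ for some $\delta>0$. The claim then follows from the Borel–Cantelli lemma along $n=2^j$ and the monotonicity of $M_n$.

Suppose A1 holds and $b<\rho$. By (2.3) and Lemma 2.1, the numerator of $R_n$ is $n^{-\rho+o(1)}$. By concavity, the denominator is at least

$$\mathbf E[1-e^{-\lambda S_\iota}]\ge\lambda\,\mathbf E[1-e^{-S_\iota}],$$

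and the last expectation is positive because $\mathbf P\{X>0\}>0$. Hence $R_n\le n^{b-\rho+o(1)}$.

Suppose B1 holds and choose $b'$ with $b<b'<1/\alpha$. By (2.1),

$$-\log R_n=\sum_{k\ge1}\frac{s^k}k\,\mathbf E[1-e^{-\lambda S_k};S_k\ge0].$$

Since $c_kk^{b'}\to0$, we have $\mathbf P\{S_k>k^{b'}\}\to\rho$. If $n^{b/b'}\le k\le n$, then $s^k\ge1/4$, and $S_k>k^{b'}$ implies $\lambda S_k>1$. For large $n$, each term with $k$ in this range is therefore at least $\rho/(16k)$. The other terms are nonnegative, so $-\log R_n\ge\frac{\rho}{16}(1-b/b')\log n-O(1)$. $\square$

**Lemma 2.3.** *Under the assumptions of Theorem 1.1, with $a$ as in A2′ or B2,*

$$\Sigma:=\sum_{k\ge1}\big(a+\zeta_k(a)\big)e^{-M_{k-1}}<\infty\qquad\text{a.s.}$$

*Proof.* The variables $(\log^+\zeta_k(a))^{\beta+\epsilon}$ are identically distributed and integrable. So they are a.s. finite and, by the Borel–Cantelli lemma, a.s. $\zeta_k(a)\le\exp(k^{1/(\beta+\epsilon)})$ for all large $k$. Now apply Lemma 2.2 with $1/(\beta+\epsilon)<b<1/\beta$. $\square$

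## 3. Branching in reversed environment

Let A1 hold. The ladder epochs cut the environment into i.i.d. blocks

$$\Pi_i:=(Q_{\iota_{i-1}+1},\dots,Q_{\iota_i}),\qquad i\ge1 .$$

Let $\widehat\Pi_i$ be the block $\Pi_i$ read backwards. The *reversed environment* $\widehat\Pi=(\widehat Q_1,\widehat Q_2,\dots)$ is the concatenation $\widehat\Pi_1\widehat\Pi_2\cdots$. Given $\Pi$, let $\widehat Z$ be a branching process with offspring laws $\widehat Q_1,\widehat Q_2,\dots$, where $\widehat Z_0=z$ under $\mathbf P_z$. Put

$$D:=\min\{n\in\mathcal I:\widehat Z_n=0\},\qquad u_s(z):=1-\mathbf E_z[s^D;D<\infty],$$

with $\min\emptyset=\infty$. Then $u_s(0)=0$ and $0\le u_s\le1$. Furthermore, as $s\uparrow1$,

$$u_s(z)\to u(z):=\mathbf P_z\{\widehat Z_n>0\text{ for all }n\}.\tag{3.1}$$

The following identity is the main step of the proof.

**Lemma 3.1.** *Under A1, for all $z\in\mathbb N_0$ and $0\le s<1$,*

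$$\sum_{n\ge0}s^n\,\mathbf P_z\{Z_n>0,\,L_n\ge0\}=F(s)\,u_s(z).$$

*Proof.* Let $g(q_1,\dots,q_n)$ be the probability that $z$ individuals have no descendants in generation $n$ when the offspring laws are $q_1,\dots,q_n$. Then

$$\begin{aligned}
\mathbf P_z\{Z_n=0,\,L_n\ge0\}&=\mathbf E[g(Q_n,\dots,Q_1);\,n\in\mathcal I]\\
&=\sum_{i\ge0}\mathbf E[g(\widehat\Pi_i\cdots\widehat\Pi_1);\,\iota_i=n]\\
&=\sum_{i\ge0}\mathbf E[g(\widehat\Pi_1\cdots\widehat\Pi_i);\,\iota_i=n]\;=\;\mathbf P_z\{\widehat Z_n=0,\,n\in\mathcal I\}.
\end{aligned}$$

The first equality is duality. The third holds because the blocks are i.i.d. and their total length $\iota_i$ does not depend on their order.

The last event equals $\{D\le n,\,n\in\mathcal I\}$. The event $\{D=\iota_i=j\}$ is determined by $\Pi_1,\dots,\Pi_i$ and $\widehat Z_0,\dots,\widehat Z_{\iota_i}$, and the later blocks are independent of these variables. Hence $\mathbf P_z\{D=j,\,n\in\mathcal I\}=\mathbf P_z\{D=j\}\,p_{n-j}$ for $j\le n$, and

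$$\mathbf P_z\{Z_n=0,\,L_n\ge0\}=\sum_{j=0}^n\mathbf P_z\{D=j\}\,p_{n-j}.$$

Subtract both sides from $p_n$, multiply by $s^n$ and sum over $n$. $\square$

**Lemma 3.2.** *Under the assumptions of Theorem 1.1, $u(1)\ge\mathbf E[(1+\Sigma)^{-1}]>0$.*

*Proof.* Define $\widehat S_k$ and $\widehat\zeta_k(a)$ from $\widehat\Pi$ as $S_k$ and $\zeta_k(a)$ were defined from $\Pi$. Given $\Pi$, the sequence $W_k:=e^{-\widehat S_k}\widehat Z_k$ is a martingale with $W_0=1$. The variance of the law $Q$ is at most

$$\sum_y y^2Q(\{y\})\le a\,m(Q)+\zeta(a)\,m(Q)^2 .$$

Since $\mathbf E[\widehat Z_{k-1}\mid\Pi]=e^{\widehat S_{k-1}}$, it follows that

$$\mathbf E[(W_k-W_{k-1})^2\mid\Pi]=e^{-2\widehat S_k+\widehat S_{k-1}}\operatorname{Var}(\widehat Q_k)\le a\,e^{-\widehat S_k}+\widehat\zeta_k(a)\,e^{-\widehat S_{k-1}}.\tag{3.2}$$

For $\iota_{i-1}\le k\le\iota_i$ we have

$$\widehat S_k=S_{\iota_{i-1}}+\big(S_{\iota_i}-S_{\iota_i+\iota_{i-1}-k}\big)\ge S_{\iota_{i-1}},$$

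because $S_{\iota_i}=M_{\iota_i}$. Within a block, the $\widehat\zeta_k(a)$ are a permutation of the $\zeta_k(a)$. So the sum of (3.2) over the $i$th block is at most

$$e^{-S_{\iota_{i-1}}}\sum_{\iota_{i-1}<k\le\iota_i}\big(a+\zeta_k(a)\big)=\sum_{\iota_{i-1}<k\le\iota_i}\big(a+\zeta_k(a)\big)e^{-M_{k-1}} .$$

Summing over $i$ gives $\mathbf E[W_n^2\mid\Pi]\le1+\Sigma$ for all $n$. By the Cauchy–Schwarz inequality,

$$1=\mathbf E[W_n\mid\Pi]^2\le(1+\Sigma)\,\mathbf P\{\widehat Z_n>0\mid\Pi\}.$$

Divide by $1+\Sigma$, which is a.s. finite by Lemma 2.3, take expectations and let $n\to\infty$. $\square$

## 4. Proof of Theorem 1.1 and Corollary 1.2

Let $T_k:=\{S_k<S_j\text{ for all }0\le j<k\}$, where $T_0$ is the sure event. The minimum $L_n$ is first attained at time $k$ exactly when $T_k$ occurs and $S_j\ge S_k$ for $k\le j\le n$. The shifted environment $(Q_{k+1},Q_{k+2},\dots)$ is independent of $T_k$ and $Z_k$. Writing $\psi_n(z):=\mathbf P_z\{Z_n>0,\,L_n\ge0\}$, we therefore have

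$$\mathbf P\{Z_n>0\}=\sum_{k=0}^n\mathbf E[\psi_{n-k}(Z_k);T_k].$$

Lemma 3.1 turns this into the exact formula

$$\sum_{n\ge0}s^n\,\mathbf P\{Z_n>0\}=F(s)\sum_{k\ge0}s^k\,\mathbf E[u_s(Z_k);T_k].\tag{4.1}$$

We have $0\le s^ku_s(Z_k)\le Z_k$. Moreover, $T_k$ says that $k$ is a strict descending ladder epoch. So, with $\gamma:=\min\{n\ge1:S_n<0\}$,

$$\sum_{k\ge0}\mathbf E[Z_k;T_k]=\sum_{k\ge0}\mathbf E[e^{S_k};T_k]=\sum_{i\ge0}\big(\mathbf E[e^{S_\gamma};\gamma<\infty]\big)^i<\infty,$$

because $S_\gamma<0$. By (3.1) and dominated convergence, the sum on the right of (4.1) tends, as $s\uparrow1$, to

$$\theta:=\sum_{k\ge0}\mathbf E[u(Z_k);T_k]<\infty.\tag{4.2}$$

The term with $k=0$ equals $u(1)$, so $\theta>0$ by Lemma 3.2.

Thus the generating function of $\mathbf P\{Z_n>0\}$ is asymptotic to $\theta F(s)$. Both $\mathbf P\{Z_n>0\}$ and $p_n=\mathbf P\{\min(S_1,\dots,S_n)\ge0\}$ are nonincreasing in $n$. Hence Lemma 2.1 and (2.2) give

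$$\mathbf P\{Z_n>0\}\sim\theta\,\frac{n^{\rho-1}\ell(n)}{\Gamma(\rho)}\sim\theta\,p_n ,$$

which proves the theorem and its corollary. $\square$

**Remark.** The moment conditions were used only to show that $\theta>0$. Under A1 alone, (4.1) and (4.2) remain valid. Applying (2.2) to $p_n$ and to $p_n+\mathbf P\{Z_n>0\}$ then shows that $\mathbf P\{Z_n>0\}/p_n$ converges to $\theta\in[0,\infty)$.

## REFERENCES

Afanasyev, V. I., Geiger, J., Kersting, G. and Vatutin, V. A. (2005). Criticality for branching processes in random environment. *Ann. Probab.* **33** 645–673.

Agresti, A. (1975). On the extinction times of varying and random environment branching processes. *J. Appl. Probab.* **12** 39–46.

Dong, C., Smadi, C. and Vatutin, V. A. (2020). Critical branching processes in random environment and Cauchy domain of attraction. *ALEA Lat. Am. J. Probab. Math. Stat.* **17** 877–900.

Dyakonova, E. E., Geiger, J. and Vatutin, V. A. (2004). On the survival probability and a functional limit theorem for branching processes in random environment. *Markov Process. Related Fields* **10** 289–306.

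Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

Geiger, J. and Kersting, G. (2000). The survival probability of a critical branching process in random environment. *Teor. Veroyatnost. i Primenen.* **45** 607–615. Also in *Theory Probab. Appl.* **45** (2001) 517–525.

Hirsch, W. M. (1965). A strong law for the maximum cumulative sum of independent random variables. *Comm. Pure Appl. Math.* **18** 109–127.

Kersting, G. and Vatutin, V. (2017). *Discrete Time Branching Processes in Random Environment.* ISTE and Wiley, London.

Kozlov, M. V. (1976). On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. *Theory Probab. Appl.* **21** 791–804.

Patie, P. and Savov, M. (2018). Bernstein-gamma functions and exponential functionals of Lévy processes. *Electron. J. Probab.* **23**, paper 75.

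Petrov, V. V. (1975). *Sums of Independent Random Variables.* Springer, Berlin.

Rogozin, B. A. (1971). The distribution of the first ladder moment and height and fluctuation of a random walk. *Theory Probab. Appl.* **16** 575–595.

Tanaka, H. (1989). Time reversal of random walks in one-dimension. *Tokyo J. Math.* **12** 159–174.
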